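\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\TT}{\mathrm T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

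\begin{document}
\title[Ricci Tensors under Measurable Conformal Transformations]{Exact Ricci Tensors and Curvature-Dimension Conditions under Measurable Conformal Transformations and Time Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturm bounded from below the Ricci tensor of a diffusion operator after a time change and the addition of a drift. We replace his bound by an identity. We then give a necessary and sufficient condition for an $\RCD(K,N)$ space to become an $\RCD(K',N')$ space when lengths are multiplied by $e^w$ and the measure by $e^v$. The weights are only assumed to be measurable and locally bounded, with $v-pw$ locally Lipschitz for some $p>1$. This covers all time changes and conformal transformations with locally bounded weights. Weak differentiability of the weights is part of the conclusion. Without a relation between $v$ and $w$ the statement is false.
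\end{abstract}

\maketitle

\section{Introduction}

Multiplying a diffusion operator by a function, or adding a drift to it, changes the geometry which it induces. This paper determines the curvature after the change, first for abstract diffusion operators and then for metric measure spaces with rough weights.

Let $\LL$ be a diffusion operator on an algebra $\A$ of functions on a set $X$. Fix $x\in X$ and write $\tilde u\sim u$ if $\Gamma(\tilde u-u)(x)=0$. Sturm \cite{S18} defined the $N$-Ricci tensor $\RR_N(u)(x)$ as the infimum of $\Gamma_2(\tilde u)(x)-\frac1N(\LL\tilde u)^2(x)$ over all $\tilde u\sim u$. For operators of the form
\begin{equation}\label{Lprime}
\LL'=e^{-2w}(\LL+Z),\qquad Z=\sum_{i=1}^r g_i\,\Gamma(h_i,\cdot),\qquad w,g_i,h_i\in\A,
\end{equation}
his main theorem bounds $\RR'_{N'}$ from below in terms of $\RR_N$, provided $N'>N$. An exact formula requires the finer quantity
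\[
\rho(u,s)(x)=\inf\big\{\Gamma_2(\tilde u)(x)+2s\,\LL\tilde u(x):\ \tilde u\sim u\big\},\qquad s\in\R .
\]
It determines all Ricci tensors: $\RR_\infty(u)=\rho(u,0)$ and $\RR_N(u)=\inf_s[\rho(u,s)+Ns^2]$. Put $DZ(u,u)=\Gamma(u,Zu)-\frac12Z\Gamma(u)$.

\begin{theorem}\label{thmA}
Let $u\in\A$, $\alpha=\Gamma(w,u)$ and $\beta=Zu$. For every $N'\in[1,\infty)$ and at every point,
\begin{align*}
e^{4w}\RR'_{N'}(u)={}&\inf_{s\in\R}\Big[\rho(u,s)+2s(2\alpha+\beta)+N'(s-\alpha)^2\Big]\\
&-2\alpha^2-(\LL w+Zw)\,\Gamma(u)-DZ(u,u).
\end{align*}
For $N'=\infty$ the infimum is replaced by $\rho(u,\alpha)+2\alpha(2\alpha+\beta)$.
\end{theorem}

Our main concern is the nonsmooth counterpart. Let $(X,d,m)$ be an $\RCD(K,N)$ space with $N<\infty$ and essential dimension $n\ge1$. Given $v,w\in L^\infty_\loc(X,m)$, put $h=v-2w$, $m'=e^vm$ and
\[
d'(x,y)=\sup\big\{f(x)-f(y):\ f\text{ locally Lipschitz},\ |\nabla f|\le e^w\text{ a.e.}\big\}.
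\]
This is the intrinsic metric of the Dirichlet form $\E'(f)=\int|\nabla f|^2e^h\,dm$ on $L^2(X,m')$. For continuous weights, $d'$ is the length metric with conformal factor $e^w$ and $\E'$ is the Cheeger energy of $(X,d',m')$, see \cite{H2,HS}. We need the following growth condition, which is automatic for bounded weights:
\begin{itemize}
\item[(G)] closed $d'$-balls are compact, and $m'(\{d'(o,\cdot)<r\})\le Ce^{Cr^2}$ for some $o\in X$, some $C$ and all $r$.
\end{itemize}
Let $\T$ be the space of compactly supported Lipschitz functions in $\Dom(\Delta)$, and put
\[
\M=\big\{z\in L^\infty_\loc:\ z\,|\nabla u|\in W^{1,2}(X)\text{ for all }u\in\T\big\}.
\]
This class contains $W^{1,2}_\loc\cap L^\infty_\loc$, with equality on Riemannian manifolds. For $u\in\T$ let $\HH_u$ be the Hessian, $\RR_\infty(u)$ Gigli's Ricci tensor \cite{Gi} and $\tau_u=\Delta u-\tr\HH_u$. If $v,w\in\M$ and $N'\ge n$, then
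\begin{equation}\label{Tformal}
\begin{split}
\TT_{N'}(u)={}&\RR_\infty(u)-\big(\Delta w+\Gamma(h,w)\big)\Gamma(u)-\HH_h(\nabla u,\nabla u)-(n-2)\Gamma(w,u)^2\\
&+2\Gamma(w,u)\big(\Gamma(h,u)+\tau_u\big)-\frac{\big(\tau_u+\Gamma(v-nw,u)\big)^2}{N'-n}
\end{split}
\end{equation}
makes sense as a distribution, see \eqref{Tdef}. Throughout, $c^2/0$ means $0$ if $c=0$ and $+\infty$ otherwise.

\begin{theorem}\label{thmB}
Let $v,w\in L^\infty_\loc$ and assume that $v-pw$ is locally Lipschitz for some $p\in(1,\infty)$. For $K'\in\R$ and $N'\in[1,\infty]$ the following are equivalent.
\begin{itemize}
\item[(a)] $(X,d',m')$ is an $\RCD(K',N')$ space with Cheeger energy $\E'$.
\item[(b)] {\rm(G)} holds, $N'\ge n$, $w\in\M$, and $\TT_{N'}(u)\ge K'e^{2w}\,\Gamma(u)$ in the sense of distributions for all $u\in\T$.
\end{itemize}
In this case $\Dom(\Delta)$ and $\Dom(\Delta')$ contain the same compactly supported functions, and the $N'$-Ricci tensor of $(X,d',m')$, as a density with respect to $m'$, is $e^{-4w}\TT_{N'}$.
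\end{theorem}

The hypothesis holds for time changes ($v=2w$), for conformal transformations ($v=Nw$, $N>1$), and for all pairs of locally Lipschitz weights. One would like to drop it, but for arbitrary pairs $(v,w)$ the theorem is false in every dimension. The counterexamples in Section \ref{sec-ex} lie at the two ends of the range of $p$: one has $v=w$, the other $w=0$. We do not know what happens for $p<1$. For arbitrary $v,w\in\M$ we prove that the inequality in (b) is necessary, but not that it is sufficient.

Sturm \cite{S18} gave a sufficient condition for (a) when the space and the weights are smooth. Han \cite{H2} extended it to $\RCD$ spaces and computed the transformed Ricci tensor for sufficiently regular weights, so for such weights formula \eqref{Tformal} is not new. For time changes, Han and Sturm \cite{HS} gave a sufficient condition for (a) when $w$ has a measure-valued Laplacian and is continuous almost everywhere. Lower estimates under Lipschitz and Sobolev time changes appear in \cite{S20} and \cite{BRRT}. For the relation between drifts and Hessian bounds see \cite{Ke,BG}. On smooth manifolds, Mondino and Ryborz \cite{MR} proved the equivalence of distributional and synthetic Ricci bounds for metrics and weights in $C^0\cap W^{1,2}_\loc$. Their metrics need not be conformal to smooth ones. Theorem \ref{thmB} differs from these results in that it is an equivalence, over an arbitrary $\RCD(K,N)$ space, in which neither continuity nor any differentiability of $w$ is presupposed.

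The difficulty is that a priori the two Laplacians have no test functions in common. We obtain $\T\subset\Dom(\Delta')$ from (a) by using the heat flow as a difference quotient, and we obtain the opposite inclusion of domains from (b) by the method of continuity.

\tableofcontents

\section{Ricci Tensor for Transformed Diffusion Operators}

In this section we work in the setting of \cite[Section 2]{S18}, where
\[
2\HH_f(g,k)=\Gamma(g,\Gamma(f,k))+\Gamma(k,\Gamma(f,g))-\Gamma(f,\Gamma(g,k)).
\]
All identities are evaluated at a fixed point $x$. As in the proof of \cite[Theorem 3.1]{S18}, we perturb by $q=q_{g,k}=gk-g(x)k-k(x)g$. By the chain rule, $q\sim0$, $\LL q=2\Gamma(g,k)$ and
\begin{equation}\label{pert}
\Gamma_2(f+tq)=\Gamma_2(f)+4t\,\HH_f(g,k)+2t^2\big[\Gamma(g,k)^2+\Gamma(g)\Gamma(k)\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
It suffices to show that for all $s\in\R$
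\begin{equation}\label{law}
e^{4w}\rho'\big(u,e^{-2w}(s-\alpha)\big)=\rho(u,s)+c(s),
\end{equation}
where $c(s)=2s(2\alpha+\beta)-2\alpha^2-(\LL w+Zw)\Gamma(u)-DZ(u,u)$. If $g\sim0$, then $\Gamma(g,\cdot)$ vanishes at $x$, and therefore
\begin{equation}\label{tors}
\HH_f(g,k)=-\HH_k(g,f),\qquad \HH'_f(g,k)=e^{-4w}\HH_f(g,k).
\end{equation}

Suppose first that $\HH_{\tilde u}(g,k)\ne0$ for some $\tilde u\sim u$, $g\sim0$ and $k\in\A$. Along $\tilde u+tq_{g,k}$ the values of $\LL$ and $\LL'$ are constant, while those of $\Gamma_2$ and $\Gamma_2'$ are nonconstant affine functions of $t$. So both sides of \eqref{law} are $-\infty$.

Otherwise $\HH_u(g,k)=\HH_g(g,k)=0$ for all $g\sim0$ and all $k$. Let $\tilde u\sim u$. Then $\HH_{\tilde u}(w,\tilde u)=\HH_{\tilde u}(w,u)$, and $\HH_k(\tilde u,\tilde u)=\HH_k(u,u)$ by \eqref{tors}. Since $DZ(u,u)=\sum_i[g_i\HH_{h_i}(u,u)+\Gamma(g_i,u)\Gamma(h_i,u)]$, also $DZ(\tilde u,\tilde u)=DZ(u,u)$. The Leibniz rule now gives
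\[
e^{4w}\Gamma_2'(\tilde u)=\Gamma_2(\tilde u)-DZ(u,u)+\big(2\Gamma(w)-\LL w-Zw\big)\Gamma(u)-4\HH_{\tilde u}(w,u)+2\alpha(\LL\tilde u+\beta).
\]
For $\bar u=\tilde u-q_{w,u}$ this and \eqref{pert} yield
\[
e^{4w}\big[\Gamma_2'(\tilde u)+2e^{-2w}(s-\alpha)\LL'\tilde u\big]=\Gamma_2(\bar u)+2s\,\LL\bar u+c(s).
\]
As $\tilde u\mapsto\bar u$ is a bijection of the class of $u$, \eqref{law} follows.
\end{proof}

\begin{remark}
Inserting $\rho(u,s)\ge\RR_N(u)-Ns^2$ and minimizing in $s$, we recover Sturm's estimate: for $N'>N$,
\[
e^{4w}\RR'_{N'}(u)\ge\RR_N(u)-(\LL w+Zw)\Gamma(u)-DZ(u,u)+2\alpha\beta-(N-2)\alpha^2-\tfrac{(\beta-(N-2)\alpha)^2}{N'-N}.
\]
\end{remark}

\section{Metric Measure Spaces and Weights}

\subsection{Second Order Calculus}
By $\RCD(K,N)$ we mean the entropic curvature-dimension condition of \cite{EKS} for an infinitesimally Hilbertian space whose measure has full support. We write $W=W^{1,2}(X)$, $\Gamma(f,g)=\la\nabla f,\nabla g\ra$, $\|\cdot\|$ for the norm of $L^2(m)$, and $[u]=\|\Delta u\|+\|u\|$. The following facts hold on every $\RCD(K,N)$ space, $N\le\infty$.

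\begin{itemize}
\item[(F1)] The heat semigroup $P_t$ has a symmetric Markov kernel, and $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ for $f\in W$ \cite{AGS,Sa}.
\item[(F2)] Each $u\in\T$ has a Hessian with $\|\HH_u\|\le C[u]$, and $|\nabla u|\in W$. For $u_1,u_2\in\T$ one has $\nabla\Gamma(u_1,u_2)=\HH_{u_1}\nabla u_2+\HH_{u_2}\nabla u_1$ \cite[Section 3.3]{Gi}.
\item[(F3)] The dimension $n$ of the tangent module is at most $N$. Put
\begin{align*}
\Gamma_2(u;\varphi)&=\int\Big[\la\Delta u\,\nabla u-\HH_u\nabla u,\nabla\varphi\ra+(\Delta u)^2\varphi\Big]dm,\\
\RR_N(u;\varphi)&=\Gamma_2(u;\varphi)-\int\Big[|\HH_u|^2+\frac{\tau_u^2}{N-n}\Big]\varphi\,dm,
\end{align*}
the last term being omitted if $N=\infty$. Then $\RR_N(u;\varphi)\ge K\int\Gamma(u)\varphi\,dm$ for all $u\in\T$ and all Lipschitz $\varphi\ge0$ \cite{Gi,H1}.
\end{itemize}
In the references (F3) is stated under the extra assumption $\Delta u\in W$. It follows for $u\in\T$ because $P_tu\to u$ in $\Dom(\Delta)$ with uniformly bounded gradients.

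From now on $N<\infty$. Then $X$ is proper, locally doubling and supports a local Poincar\'e inequality \cite{S06,Ra}, and $n$ is constant \cite{BS}. Moreover:
\begin{itemize}
\item[(F4)] For each compact $S$ there is $\chi\in\T$ with $0\le\chi\le1$, $\chi=1$ on $S$ and $|\nabla\chi|+|\Delta\chi|\le C(K,N)$. Hence $\T$ is dense in $\Dom(\Delta)$ and in $W$.
\end{itemize}
Here $\chi$ is a smooth function of $P_t\chi_0$ for a Lipschitz cutoff $\chi_0$, as in \cite[Lemma 3.1]{MN}.

\subsection{The Class $\M$}

\begin{lemma}\label{lemM}
\begin{itemize}
\item[(i)] For $z\in\M$ there is a unique measurable vector field $\nabla z$ such that $\nabla(z|\nabla u|)=|\nabla u|\nabla z+z\nabla|\nabla u|$ for all $u\in\T$. In particular $|\nabla z||\nabla u|\in L^2$.
\item[(ii)] If $z_1,\dots,z_k\in\M$ and $F\in C^1(\R^k)$, then $F(z_1,\dots,z_k)\in\M$ and the chain rule holds.
\item[(iii)] For $u\in\T$, both $\Delta u$ and $\HH_u$ vanish a.e.\ on $\{\nabla u=0\}$, and $\operatorname{div}(z\nabla u)=z\Delta u+\la\nabla z,\nabla u\ra$ for all $z\in\M$.
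\item[(iv)] Let $u\in\T$, let $Y$ be a vector field with $|Y|\le g|\nabla u|$ for some $g\in L^2$, and let $y\in L^1$ vanish on $\{\nabla u=0\}$. If $\int(\la Y,\nabla\varphi\ra+y\varphi)\,dm\ge0$ for all Lipschitz $\varphi\ge0$, then this holds for all $\varphi\ge0$ in $\M$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s=|\nabla u|$.

(i) The field $Y_u=\nabla(zs)-z\nabla s$ vanishes a.e.\ on $\{s=0\}$ by locality. The Leibniz rule for $(zs_1)s_2=(zs_2)s_1$ gives $s_2Y_{u_1}=s_1Y_{u_2}$. So the fields $Y_u/s$ are consistent. Countably many of the sets $\{s>0\}$ cover almost all of $X$, because $\T$ is dense in $W$ and $n\ge1$.

(ii) Since the $z_i$ are bounded on $\supp u$, we may assume that $F$ has compact support. Apply the usual chain rule to $(z_1s,\dots,z_ks,s)$ and the function $(y,s)\mapsto sF(y/s)$, which is Lipschitz on $\R^k\times[0,\infty)$ and $C^1$ for $s>0$.

(iii), (iv) The functions $z_\delta=zs/(s+\delta)$ belong to $W$ and are uniformly bounded. As $\delta\to0$, they tend to $z1_{\{s>0\}}$ a.e., and
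\[
s\nabla z_\delta=\frac{s}{s+\delta}\,s\nabla z+\frac{\delta s}{(s+\delta)^2}\,z\nabla s\ \longrightarrow\ s\nabla z\quad\text{in }L^2 .
\]
Hence $\operatorname{div}(z\nabla u)=z1_{\{s>0\}}\Delta u+\la\nabla z,\nabla u\ra$. The choice $z=1$ shows that $\Delta u=0$ on $\{s=0\}$. On this set also $\HH_u\nabla u_2=\nabla\Gamma(u,u_2)=0$ for all $u_2\in\T$. The inequality in (iv) extends by density to nonnegative $\varphi\in W\cap L^\infty$, and from $\varphi_\delta$ to $\varphi\in\M$.
\end{proof}

By (iv), all curvature inequalities below may be tested with nonnegative $\varphi\in\M$. We will do so without comment.

\subsection{The Transformed Ricci Tensor}
Let $W'=\{f\in W^{1,2}_\loc\cap L^2(m'):\E'(f)<\infty\}$. Then $(\E',W')$ is a strongly local Dirichlet form with square field operator $\Gamma'=e^{-2w}\Gamma$. We denote its generator by $\Delta'$ and its semigroup by $P'_t$. The metrics $d$ and $d'$ are locally bi-Lipschitz equivalent.

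For $u\in\T$ and vector fields $a,b$ with $(|a|+|b|)|\nabla u|\in L^2$ we abbreviate $\omega=\nabla u$, $\alpha=\la a,\omega\ra$, $\beta=\la b,\omega\ra$ and put
\begin{align*}
\Lambda_{a,b}(u;\varphi)&=\int\Big[\big\la|\omega|^2a+\beta\omega,\nabla\varphi\big\ra+\varphi\big(\HH_u(\omega,2a+b)+\beta\Delta u+2\alpha\tau_u\big)\Big]dm,\\
Q_{a,b}&=-|\omega|^2\la a,b\ra+2\alpha\beta-(n-2)\alpha^2 .
\end{align*}
Note that $\Lambda$ is linear and $Q$ is quadratic in $(a,b)$. For $v,w\in\M$ take $a=\nabla w$ and $b=\nabla h$. Testing \eqref{Tformal} with $\varphi\ge0$ and integrating the terms $\Delta w$ and $\HH_h$ by parts leads to the definition
\begin{equation}\label{Tdef}
\TT_{N'}(u;\varphi)=\RR_\infty(u;\varphi)+\Lambda_{a,b}(u;\varphi)+\int\varphi\Big[Q_{a,b}-\frac{(\tau_u+\beta-(n-2)\alpha)^2}{N'-n}\Big]dm .
\end{equation}
The inequality in Theorem \ref{thmB}(b) means that
\begin{equation}\label{crit}
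\TT_{N'}(u;\varphi)\ge K'\int e^{2w}|\nabla u|^2\varphi\,dm\qquad\text{for all }u\in\T\text{ and all Lipschitz }\varphi\ge0.
\end{equation}

\begin{proposition}\label{identity}
Let $v,w\in\M$ and $u\in\T$. Put
\[
Lu=\Delta u+\beta,\qquad \HH'=\HH_u-a\otimes\omega-\omega\otimes a+\alpha\,\mathrm{Id}.
\]
Then $u\in\Dom(\Delta')$, $\Delta'u=e^{-2w}Lu$ and $\frac12\nabla\Gamma'(u)=e^{-2w}\HH'\omega$. For $N'\ge n$, nonnegative $\psi\in\M$ and $\varphi=e^{h-2w}\psi$,
\begin{equation}\label{ident}
\begin{split}
\TT_{N'}(u;\varphi)={}&\int\Big[\Delta'u\,\Gamma'(u,\psi)-\tfrac12\Gamma'(\Gamma'(u),\psi)+(\Delta'u)^2\psi\Big]dm'\\
&-\int e^{-4w}\Big[|\HH'|^2+\frac{(Lu-\tr\HH')^2}{N'-n}\Big]\psi\,dm'.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lemM}, $\operatorname{div}(e^h\omega)=e^hLu\in L^2$, which gives $\Delta'u$. Next,
\begin{gather*}
\HH'\omega=\HH_u\omega-|\omega|^2a,\qquad\tr\HH'=\tr\HH_u+(n-2)\alpha,\\
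|\HH'|^2=|\HH_u|^2-4\HH_u(\omega,a)+2\alpha\tr\HH_u+2|a|^2|\omega|^2+(n-2)\alpha^2 .
\end{gather*}
The first formula gives $\nabla\Gamma'(u)$. The second shows that the terms with $N'-n$ in \eqref{Tdef} and \eqref{ident} agree. The rest of the right side of \eqref{ident} is the $m$-integral of
\[
\big\la Lu\,\omega-\HH'\omega,\ \nabla\varphi-\varphi(b-2a)\big\ra+\varphi\big((Lu)^2-|\HH'|^2\big).
\]
Here the coefficient of $\nabla\varphi$ is
\begin{equation}\label{flux}
Lu\,\omega-\HH'\omega=(\Delta u\,\omega-\HH_u\omega)+(|\omega|^2a+\beta\omega),
\end{equation}
and the coefficient of $\varphi$ is
\begin{multline*}
\HH_u(\omega,b-2a)-|\omega|^2\la a,b-2a\ra+(\Delta u+\beta)(\Delta u+2\alpha)-|\HH'|^2\\
=(\Delta u)^2-|\HH_u|^2+\HH_u(\omega,2a+b)+\beta\Delta u+2\alpha\tau_u+Q_{a,b}.
\end{multline*}
These are the coefficients in \eqref{Tdef}.
\end{proof}

\begin{corollary}\label{nec}
Let $v,w\in\M$ and assume {\rm(a)}. Then {\rm(b)} holds, and the $N'$-Ricci tensor of $(X,d',m')$ is given by $\RR'_{N'}(u;\psi)=\TT_{N'}(u;e^{v-4w}\psi)$ for $u\in\T$.
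\end{corollary}

\begin{proof}
The space $(X,d')$ is a complete, locally compact length space, hence proper. The volume bound in (G) is \cite[I, Theorem 4.24]{S06}. The cotangent modules of the two spaces differ only by the factor $e^{-w}$ in the pointwise norm, so both have dimension $n$. By Proposition \ref{identity}, (F2) for the transformed space applies to functions in $\T$. Thus for $u,g\in\T$ the transformed Hessian of $u$, evaluated twice on the transformed gradient of $g$, is
\[
\Gamma'(g,\Gamma'(u,g))-\tfrac12\Gamma'(u,\Gamma'(g))=e^{-4w}\HH'(\nabla g,\nabla g).
\]
These gradients generate the tangent module. So the transformed Hessian has norm $e^{-2w}|\HH'|$ and trace $e^{-2w}\tr\HH'$, and the right side of \eqref{ident} is $\RR'_{N'}(u;\psi)$. Now (F3) for the transformed space gives $n\le N'$ and \eqref{crit}.
\end{proof}

\section{Regularity of the Weights}

Together with Corollary \ref{nec}, the next result proves the implication (a)$\Rightarrow$(b).

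\begin{theorem}\label{reg}
Let $v,w\in L^\infty_\loc$ and assume that $(X,d',m')$ is an $\RCD(K',\infty)$ space with Cheeger energy $\E'$. If $\ell=v-pw$ belongs to $\M$ for some $p>1$, then $\T\subset\Dom(\Delta')$ and $v,w\in\M$.
\end{theorem}

For $\ell=0$ the two spaces have the same $p$-energy. Deriving regularity from this invariance is the idea behind Reshetnyak's proof of Liouville's theorem \cite{Re}. Second order estimates for the $p$-Laplacian on $\RCD$ spaces were obtained in \cite{BV,SV} by other methods. We do not use them.

\begin{proof}
We may assume $K'\le0$. Fix $u\in\T$ and put
\[
s_1=|\nabla u|,\qquad s_2=e^{-\ell}s_1,\qquad\sigma=e^{-w}s_1=\Gamma'(u)^{1/2},\qquad\zeta=e^{-h}\sigma .
\]
These functions are bounded and compactly supported, and $s_1,s_2\in W'$. Positive constants $c,C$ may depend on $u$ but not on $t\in(0,1)$. For $f,g\in L^2(m')$ let
\[
\E_t(f,g)=\frac1t\int f(g-P'_tg)\,dm'=\frac1{2t}\iint\delta f\,\delta g\;p'_t(x,dy)\,m'(dx),
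\]
where $\delta f=f(x)-f(y)$ and $p_t'$ is the kernel of $P'_t$. By the spectral theorem $\E_t(f,f)\le\E'(f)$.

(i) We claim that
\begin{equation}\label{mono}
\E_t(\zeta,\sigma)\ge c\,\E_t(\sigma,\sigma)-C .
\end{equation}
For large $A$, the map $(\sigma,s_1,s_2)$ takes values in the convex cone of all $(y_0,y_1,y_2)\in[0,\infty)^3$ with $y_i\le Ay_j$ for all $i,j$. We have $\zeta=F(\sigma,s_1,s_2)$, where $F(y)=y_2(y_0/y_1)^{p-1}$ and $F(0)=0$. Away from the vertex, $|DF|\le C$ and, since $p>1$, $\partial_0F\ge2c$. Integration along segments in the cone gives
\[
\delta\zeta\,\delta\sigma\ge2c(\delta\sigma)^2-C|\delta\sigma|\big(|\delta s_1|+|\delta s_2|\big)\ge c(\delta\sigma)^2-C\big((\delta s_1)^2+(\delta s_2)^2\big),
\]
and \eqref{mono} follows.

(ii) By (F1) for the transformed space, the function
\[
D_t=e^{-K't}\sigma P'_t\sigma-\Gamma'(u,P'_tu)
\]
is nonnegative. It vanishes outside $\supp u$. For $\psi=1$ and for $\psi=e^{-h}$,
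\[
\frac1t\int\psi\,\Gamma'(u,u-P'_tu)\,dm'=\E_t(\psi\sigma,\sigma)+\frac1t\int\psi D_t\,dm'+O(1).
\]
Call the left side $I_t$ in the first case and $J_t$ in the second. Since $e^{-h}\ge c$ on $\supp u$, \eqref{mono} implies $cI_t\le J_t+C$.

(iii) Let $\mu$ be the spectral measure of $u$ for $-\Delta'$. Then
\[
I_t=\int\lambda\,\frac{1-e^{-\lambda t}}t\,d\mu(\lambda)\ \ge\ \Big\|\frac{u-P'_tu}t\Big\|^2_{L^2(m')} .
\]
On the other hand $e^{-h}\Gamma'\,m'=\Gamma\,m$, so that
\[
J_t=-\int\Delta u\,\frac{u-P'_tu}t\,dm\le C\sqrt{I_t}.
\]
Hence $I_t$ is bounded. Letting $t\to0$ we get $\int\lambda^2d\mu<\infty$, that is, $u\in\Dom(\Delta')$.

Now (F2) for the transformed space gives $e^{-w}|\nabla u|=\sigma\in W'$, and $\sigma\in W$ as it has compact support. Thus $e^{-w}\in\M$. By Lemma \ref{lemM}(ii), $w$ and $v=pw+\ell$ belong to $\M$.
\end{proof}

\section{The Domain of the Transformed Laplacian}

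In this section and the next we assume (b). Thus $a=\nabla w$ and $b=\nabla h=(p-2)a+\nabla\ell$ are defined, where $\ell=v-pw$ is locally Lipschitz, and \eqref{crit} holds also for $\TT_\infty\ge\TT_{N'}$. By Proposition \ref{identity}, this is Bochner's inequality for $\Delta'$ on $\T$. We have to show that $\T$ is large enough.

\begin{theorem}\label{dom}
A compactly supported function belongs to $\Dom(\Delta')$ if and only if it belongs to $\Dom(\Delta)$. In this case it lies in the closure of $\T$ in $\Dom(\Delta')$.
\end{theorem}

Put $B_{a,b}=\la|\omega|^2a+\beta\omega,a\ra$ and fix $\lambda$ with $\lambda\min\{1,p-1\}\ge2+3|p-2|+(p-2)^2$. If $b=(p-2)a$, then
\[
B_{a,b}\ge\min\{1,p-1\}|a|^2|\omega|^2,\quad Q_{a,b}\le(3|p-2|+1)|a|^2|\omega|^2,\quad\beta^2\le(p-2)^2|a|^2|\omega|^2 .
\]
Hence for any vector fields $a,b$, on any set where $b-(p-2)a$ is bounded,
\begin{equation}\label{ell}
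\lambda B_{a,b}-\max\{Q_{a,b},\beta^2\}\ \ge\ |a|^2|\omega|^2-C(1+|a|)|\omega|^2 .
\end{equation}

\begin{lemma}\label{hardy}
For each compact $S$ there is $C$ such that $\big\|1_S|\nabla w||\nabla u|\big\|\le C[u]$ for all $u\in\T$.
\end{lemma}

\begin{proof}
After multiplying $u$ by a cutoff from (F4), we may assume that its support lies in a fixed compact set. The number $M=\||a||\omega|\|$ is finite by Lemma \ref{lemM}. For $\varphi=e^{-\lambda w}$ we have $\nabla\varphi=-\lambda\varphi a$, and so
\[
-C[u]^2\le\TT_\infty(u;\varphi)\le-\int\varphi\,(\lambda B_{a,b}-Q_{a,b})\,dm+C[u]\big(M+[u]\big).
\]
By \eqref{ell}, $M^2\le C[u](M+[u])$.
\end{proof}

The constant in Lemma \ref{hardy} need not be small, so the drift cannot be treated as a small perturbation of $\Delta$. We switch it on along a path on which the curvature remains under control. The path is linear in $e^{-\lambda w}$; convexity in a power of the conformal factor is familiar from fully nonlinear Yamabe problems.

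\begin{proof}[Proof of Theorem \ref{dom}]
Let $\chi:X\to[0,1]$ be Lipschitz with compact support $S$. For $t\in[0,1]$ define $w_t,h_t,\theta\in\M$ by
\[
e^{-\lambda w_t}=1-t\chi+t\chi e^{-\lambda w},\qquad h_t=(p-2)w_t+t\chi\ell,\qquad\theta=t\chi\,e^{\lambda(w_t-w)} .
\]
They are bounded and vanish outside $S$, and $0\le\theta\le1$. For $a_t=\nabla w_t$ and $b_t=\nabla h_t$, the chain rule shows that the fields
\begin{equation}\label{bdd}
a_t-\theta a,\qquad b_t-\theta b,\qquad b_t-(p-2)a_t,\qquad\nabla\theta+\lambda\theta(1-\theta)a
\end{equation}
are bounded and vanish outside $S$. All constants are independent of $t$ and of $u\in\T$. Let $L_tu=\Delta u+\beta_t$, $\HH^t$ and $\TT^t_\infty$ be the objects of Proposition \ref{identity} for the pair $(w_t,h_t)$.

(i) \emph{Curvature along the path.} Take $\varphi=e^{h_t-2w_t}$, so that $|\nabla\varphi|\le C(1+|a|)1_S$. Write $\approx$ for equality up to an error of at most $C\|\omega\|[u]$. By \eqref{bdd} and Lemma \ref{hardy},
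\begin{align*}
\Lambda_{a_t,b_t}(u;\varphi)\approx\Lambda_{\theta a,\theta b}(u;\varphi)&=\Lambda_{a,b}(u;\theta\varphi)-\int\varphi\,\big\la|\omega|^2a+\beta\omega,\nabla\theta\big\ra\,dm\\
&\approx\Lambda_{a,b}(u;\theta\varphi)+\lambda\int\varphi\,\theta(1-\theta)B_{a,b}\,dm,
\end{align*}
and $\int\varphi\,Q_{a_t,b_t}\,dm\approx\int\varphi\,\theta^2Q_{a,b}\,dm$. Therefore
\[
\TT^t_\infty(u;\varphi)\approx\RR_\infty\big(u;(1-\theta)\varphi\big)+\TT_\infty(u;\theta\varphi)+\int\varphi\,\theta(1-\theta)(\lambda B_{a,b}-Q_{a,b})\,dm .
\]
By (F3), \eqref{crit} and \eqref{ell}, each term on the right is at least $-C\|\omega\|[u]$. By \eqref{ident} with $\psi=1$, the left side equals $\int\varphi\big((L_tu)^2-|\HH^t|^2\big)dm$. Thus
\begin{equation}\label{Ht}
\|\HH^t\|^2\le C\|L_tu\|^2+C\|\omega\|[u].
\end{equation}

(ii) \emph{An a priori estimate.} Now take $\varphi=e^{\lambda w_t}$. By (F3) and \eqref{flux},
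\[
-C\|\omega\|^2\le\Gamma_2(u;\varphi)=\int\varphi\Big[\lambda\la L_tu\,\omega-\HH^t\omega,a_t\ra-\lambda B_{a_t,b_t}+(L_tu-\beta_t)^2\Big]dm .
\]
Using \eqref{ell} for $(a_t,b_t)$ and Young's inequality, we get
\[
\big\||a_t||\omega|\big\|\le C\big(\|L_tu\|+\|\HH^t\|+\|\omega\|\big).
\]
Since $|\Delta u-L_tu|\le C(1+|a_t|)|\omega|$, this and \eqref{Ht} give $\|\Delta u\|^2\le C\|L_tu\|^2+C\|\omega\|[u]$. As $\|\omega\|^2\le\|u\|[u]$, it follows that $[u]\le C(\|L_tu\|+\|u\|)$. Finally,
\begin{equation}\label{weak}
\int g\,(u-L_tu)\,e^{h_t}dm=\int\big(gu+\Gamma(g,u)\big)e^{h_t}dm\qquad\text{for all }g\in W.
\end{equation}
The choice $g=u$ gives $\|u\|\le C\|u-L_tu\|$. Altogether,
\begin{equation}\label{apriori}
[u]\le C\|u-L_tu\| .
\end{equation}

(iii) \emph{Continuity in $t$.} We have $b_0=0$ and $|b_t-b_{t'}|\le C|t-t'|(1+|a|)1_S$. By Lemma \ref{hardy} and (F4), the $L_t$ extend to a norm continuous family of bounded operators $\Dom(\Delta)\to L^2$ which satisfy \eqref{weak} and \eqref{apriori}. Since $1-L_0=1-\Delta$ is onto, so is $1-L_1$ \cite[Theorem 5.2]{GT}.

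(iv) Let $f\in\Dom(\Delta')$ have compact support, and choose $\chi=1$ on a neighborhood of $\supp f$. There $h_1=h$. Let $u\in\Dom(\Delta)$ solve $u-L_1u=f-e^{2w}\Delta'f$. By \eqref{weak},
\[
\int\big(g(u-f)+\Gamma(g,u-f)\big)e^{h_1}dm=0\qquad\text{for all }g\in W.
\]
Hence $f=u\in\Dom(\Delta)$.

Conversely, by (F4) each compactly supported $f\in\Dom(\Delta)$ is the limit in $\Dom(\Delta)$ of functions in $\T$ with supports in a fixed compact set. By Lemma \ref{hardy} they converge in $\Dom(\Delta')$ as well.
\end{proof}

\section{Dirichlet Forms and the Curvature-Dimension Condition}

By (G), the functions $\eta_R=\min\{1,(2-d'(o,\cdot)/R)_+\}$ have compact support, and $\Gamma'(\eta_R)\le R^{-2}$. In particular, compactly supported Lipschitz functions are dense in $W'$.

\begin{proposition}\label{be}
Assume {\rm(b)}. Then $\E'$ satisfies $\BE(K',N')$, that is,
\[
\frac12\int\Gamma'(f)\,\Delta'\psi\,dm'-\int\psi\,\Gamma'(f,\Delta'f)\,dm'\ge\int\psi\Big[K'\Gamma'(f)+\frac{(\Delta'f)^2}{N'}\Big]dm'
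\]
for all $f,\psi\in\Dom(\Delta')$ with $\Delta'f\in W'$, $\psi\ge0$ and $\psi,\Delta'\psi\in L^\infty$.
\end{proposition}

\begin{proof}
All integrals are taken with respect to $m'$. Call a nonnegative $\psi\in W'\cap L^\infty$ \emph{admissible} if $\int g^2\Gamma'(\psi)\le C_\psi\|g\|_{W'}^2$ for all $g\in W'$. The $\eta_R$ are admissible, and so are products of admissible functions. Each $\psi$ as in the statement is admissible, because for bounded $g\in W'$
\[
\int g^2\Gamma'(\psi)=-\int g^2\psi\,\Delta'\psi-2\int g\psi\,\Gamma'(g,\psi).
\]
Put $\sigma_f=\Gamma'(f)^{1/2}$. Let $\G$ be the set of all $f\in\Dom(\Delta')$ such that $\sigma_f\in W^{1,2}_\loc$ and
\begin{equation}\label{star}
\int\Big[\Delta'f\,\Gamma'(f,\psi)-\sigma_f\Gamma'(\sigma_f,\psi)+(\Delta'f)^2\psi\Big]\ge\int\psi\,\big(K'\sigma_f^2+G\big)
\end{equation}
holds for all compactly supported admissible $\psi$, both with $G=\Gamma'(\sigma_f)$ and with $G=(\Delta'f)^2/N'$. For $f\in\G$, the choice $\psi=\eta_R^2$, Young's inequality and $R\to\infty$ give
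\begin{equation}\label{sig}
\|\sigma_f\|_{W'}\le C\|f\|_{\Dom(\Delta')}.
\end{equation}
Testing with $\eta_R\psi$ then extends \eqref{star} to all admissible $\psi$.

(i) $\T\subset\G$. This follows from \eqref{crit} and Proposition \ref{identity}, since $\Gamma'(\sigma_u)\le e^{-4w}|\HH'|^2$ and
\[
|\HH'|^2+\frac{(Lu-\tr\HH')^2}{N'-n}\ge\frac{(\tr\HH')^2}n+\frac{(Lu-\tr\HH')^2}{N'-n}\ge\frac{(Lu)^2}{N'}.
\]

(ii) If $\G$ contains a linear space, it contains its closure in $\Dom(\Delta')$. Indeed, let $f_k\to f$ with $f_k$ in that space. By \eqref{sig}, $\sigma_{f_k}\to\sigma_f$ in $L^2(m')$ and weakly in $W'$. Applying \eqref{sig} to $f_k-f_j$ and letting $j\to\infty$, we find that $\sigma_{f_k-f}\to0$ in $W'$. Hence $\sigma_{f_k-f}\,\Gamma'(\psi)^{1/2}\to0$ in $L^2(m')$. Since $|\sigma_{f_k}-\sigma_f|\le\sigma_{f_k-f}$, the left side of \eqref{star} converges. The right side is lower semicontinuous.

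(iii) By (i), (ii) and Theorem \ref{dom}, $\G$ contains all compactly supported $f\in\Dom(\Delta')$. If $f\in\Dom(\Delta')$ is bounded and $\chi\in\T$, then $\chi f\in\Dom(\Delta')$ by the Leibniz rule. So $f\in\G$ by (F4) and locality. Bounded functions are dense in $\Dom(\Delta')$, and therefore $\G=\Dom(\Delta')$.

For $f,\psi$ as in the statement, the left side of \eqref{star} equals the left side of the asserted inequality. To see this, integrate by parts with truncations of $\sigma_f$ and of $\Delta'f$, and remove the truncations using $\sigma_f\Gamma'(\psi)^{1/2}\in L^2(m')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In view of Theorem \ref{reg}, Corollary \ref{nec} and Theorem \ref{dom}, only (b)$\Rightarrow$(a) remains. By (G), $(X,m',\E')$ is an energy measure space in the sense of \cite[Definition 3.6]{AGS} with intrinsic metric $d'$. Every $f\in W'$ with $\Gamma'(f)\le1$ has a locally Lipschitz representative, which is then $1$-Lipschitz for $d'$.

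We identify the Cheeger energy by means of the gradient estimate; compare \cite{KSZ}. Let $f$ be Lipschitz with compact support. By Proposition \ref{be} and \cite[Corollary 2.3]{AGS},
\[
\Gamma'(P'_tf)\le g_t:=e^{-2K't}P'_t\Gamma'(f).
\]
On relatively compact sets $\E',d',m'$ are comparable to the original data, so the doubling and Poincar\'e inequalities hold locally. By the parabolic Harnack inequality \cite{S96}, the bounded functions $P'_tf$ and $g_t$ are continuous. As $t\to0$ we have $P'_tf\to f$ in $L^2(m')$ and $\limsup\int g_t\,dm'\le\E'(f)$. This says that $\E'$ is upper regular \cite[Definition 3.13]{AGS}. By \cite[Theorem 3.14]{AGS}, $\E'$ is therefore the Cheeger energy of $(X,d',m')$.

So $(X,d',m')$ is infinitesimally Hilbertian, has the Sobolev-to-Lipschitz property and the volume growth (G), and satisfies $\BE(K',N')$. Such a space is $\RCD(K',N')$, by \cite{AGS} for $N'=\infty$ and by \cite{EKS} for $N'<\infty$.
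\end{proof}

\section{Conformal Transformation and Time Change}

Let us compare \eqref{Tformal} with the earlier lower bounds. Put $y=\tau_u+(N-n)\alpha$ and $z=\Gamma(v-Nw,u)$. As distributions,
\begin{equation}\label{TN}
\begin{split}
\TT_{N'}(u)={}&\RR_N(u)-\big(\Delta w+\Gamma(h,w)\big)\Gamma(u)-\HH_h(\nabla u,\nabla u)+2\alpha\beta-(N-2)\alpha^2\\
&+\frac{y^2}{N-n}-\frac{(y+z)^2}{N'-n}.
\end{split}
\end{equation}
For $N'>N$ the second line is at least $-z^2/(N'-N)$, which gives the bound of \cite{S18}. For $n<N<N'<\infty$ the loss in this step is exactly
\[
\frac{\big((N'-N)y-(N-n)z\big)^2}{(N-n)(N'-N)(N'-n)}.
\]
If $v=Nw$ and $N'=N$, the second line of \eqref{TN} vanishes.

\begin{corollary}
Let $N>1$, $w\in L^\infty$ and $v=Nw$. Then {\rm(a)} holds with $N'=N$ if and only if $w\in\M$ and, for all $u\in\T$,
\[
\RR_N(u)-\big(\Delta w+(N-2)\Gamma(w)\big)\Gamma(u)-(N-2)\big(\HH_w(\nabla u,\nabla u)-\Gamma(w,u)^2\big)\ge K'e^{2w}\Gamma(u).
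\]
In particular, let $(M,g)$ be a closed connected manifold of dimension $n\ge2$, let $w\in L^\infty(M)$ and $v=nw$. Then {\rm(a)} holds with $N'=n$ if and only if $w\in W^{1,2}(M)$ and $e^{2w}g$ has distributional Ricci curvature at least $K'$.
\end{corollary}

\begin{proof}
Only the passage to tensor distributions on $M$ needs comment. Testing with functions $u$ which are linear in a chart shows that the difference of the two sides is a nonnegative matrix-valued measure. Conversely, each $u\in\T$ is the limit in $W^{2,2}$ of smooth functions with uniformly bounded gradients, and \eqref{Tdef} is continuous under this convergence.
\end{proof}

For time changes, the continuity assumption in \cite{HS} is superfluous, and on Euclidean space the condition found there is also necessary.

\begin{corollary}\label{tc}
Let $v=2w$, $N'>N$ and $\gamma=\frac{[(N-2)(N'-2)]_+}{N'-N}$, and assume {\rm(G)}. If $w\in W^{1,2}_\loc\cap L^\infty_\loc$ and
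\[
\Delta w+\gamma\,\Gamma(w)\le K-K'e^{2w}
\]
in the weak sense, then {\rm(a)} holds. If $X=\R^n$, $K=0$ and $N=n\ge2$, then these conditions on $w\in L^\infty_\loc$ are also necessary for {\rm(a)}.
\end{corollary}

\begin{proof}
Here $h=0$ and $z=-(N-2)\alpha$. So \eqref{TN} and (F3) give $\TT_{N'}(u)\ge(K-\Delta w-\gamma\Gamma(w))\Gamma(u)$. On $\R^n$ we have $\TT_{N'}(u)=-\Delta w\,\Gamma(u)-\gamma\,\Gamma(w,u)^2$. If (a) holds, then $w\in W^{1,2}_\loc$, and $-\Delta w-K'e^{2w}$ is a measure which dominates $\gamma(\partial_ew)^2$ for every unit vector $e$. Take the supremum over a countable dense set of vectors $e$.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{example}[Discontinuous weights]
Let $n\ge3$, $N'>N=n$, and let $(x_j)$ be dense in $\R^n$. Choose summable $c_j>0$ so small that $U=\sum_jc_j|\cdot-x_j|^{2-n}$ is less than $1$ on a set of positive measure. The function $e^{\gamma w}=1+\min\{U,1\}$ is bounded and superharmonic, hence in $W^{1,2}_\loc$. By Corollary \ref{tc}, the time change of $\R^n$ by $w$ is $\RCD(0,N')$. Since $w$ is maximal on a dense open set, every representative of $w$ is discontinuous on a set of positive measure.
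\end{example}

\begin{example}[The endpoint $p=1$]
Let $X=\R$ and let $v=w$ be bounded, continuous and nowhere differentiable. Parametrization by arc length identifies $(X,d',m')$ with the real line. So (a) holds with $K'=0$ and $N'=1$, although $w\notin\M$.
\end{example}

\begin{example}[Oscillating weights]
Let $X_0=[0,\infty)$ with the measure $r\,dr$, an $\RCD(0,2)$ space. Put $t=\log r$, $v=\varepsilon_1\sin t$ and $w=\varepsilon_2\sin t$. With respect to the new arc length $r'$, the measure $m'$ has density $e^{2G}$, where $G=\frac12(t+v-w)$. Denoting derivatives in $t$ by dots, we have $de^G/dr'=\dot Ge^{G-t-w}$. For small $\varepsilon_1,\varepsilon_2$ this is decreasing, because
\[
\ddot G+\dot G(\dot G-1-\dot w)=-\tfrac14+O(|\varepsilon_1|+|\varepsilon_2|).
\]
So $e^G$ is concave in $r'$, and the transformed space is $\RCD(0,3)$. On the other hand, $\int_0^1|\frac d{dr}\sin\log r|^2\,r\,dr=\infty$. This has two consequences.

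(i) Take $\varepsilon_1=p\varepsilon_2\ne0$. Then (a) holds but $w\notin W^{1,2}_\loc$. So $\M$ cannot be replaced by $W^{1,2}_\loc\cap L^\infty_\loc$ in Theorem \ref{thmB}.

(ii) Take $\varepsilon_2=0\ne\varepsilon_1$ and $X=X_0\times\R^{n-1}$ with $n\ge2$. Then $w=0$, and $(X,d,e^vm)$ is $\RCD(0,n+2)$ as a product. Some $u\in\T$ coincides near the origin with a coordinate of $\R^{n-1}$, so that $|\nabla u|=1$ there. Hence $v\notin\M$. Thus for arbitrary pairs of bounded weights, (a) does not force the regularity on which \eqref{Tdef} rests.
\end{example}

\end{document}
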